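\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
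\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\title[Licci cycles on complete intersections]{The variational Hodge conjecture for licci cycles on complete intersections in arithmetically Gorenstein schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complete intersection of dimension $2k\ge4$, of arbitrary codimension and multidegree, inside an arithmetically Gorenstein scheme $Y$. We prove the variational Hodge conjecture for every subscheme $Z\subseteq X$ of dimension $k$ which lies in the linkage class of a complete intersection of $Y$. We also show that the Hodge locus of $Z$ is smooth and we compute its tangent space. These results extend theorems of A. Dan and R. Kloosterman on complete intersection cycles in hypersurfaces of projective space.
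\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety. By the Lefschetz theorem on $(1,1)$--classes, the class of a divisor of $X$ stays algebraic along every deformation of $X$ in which it stays of type $(1,1)$. The variational Hodge conjecture of Grothendieck (see \cite{Gr}) predicts the same behaviour in all codimensions.

More precisely, let $Z\subseteq X$ be a subscheme of pure codimension $k$ and let $[Z]$ be its cohomology class. By a {\sl Hodge deformation} of $(X,[Z])$ we mean a smooth projective morphism $\pi\colon\cX\to T$ onto a smooth connected variety, a point $0\in T$ with $\cX_0=X$, and a global section $\alpha$ of $R^{2k}\pi_*\bQ$ such that $\alpha_0=[Z]$ and each $\alpha_t$ has type $(k,k)$. The conjecture for $Z$ asserts that all the classes $\alpha_t$ are then algebraic.

Bloch proved in \cite{Bl} that this is true when $Z$ is a local complete intersection and a natural map $H^1\big(Z,\cN_{Z\vert X}\big)\to H^{k+1}\big(X,\Omega_X^{k-1}\big)$ is injective. Such a $Z$ is called semiregular. His theory has been extended to sheaves and complexes (see \cite{B--F}, \cite{Pr}), but injectivity is usually hard to check.

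The case which has received most attention is that of a hypersurface $X\subseteq\bP^{2k+1}$. When the degree of $X$ is large with respect to the cycle, there are results of Otwinowska and of Dan and Kaur (see \cite{Ot}, \cite{D--K}). In arbitrary degree the conjecture is known when $Z$ is a complete intersection in $\bP^{2k+1}$ (see \cite{Da}, \cite{Kl}, and also \cite{St}, \cite{M--V}). The usual tool in this setting is an Artinian Gorenstein quotient of the Jacobian ring of $X$, which can be written down explicitly when $Z$ is a complete intersection.

Here we allow $X$ to be defined by any number of equations, we replace projective space with any arithmetically Gorenstein scheme, and we let $Z$ vary in the whole linkage class of a complete intersection. No assumption is made on the degrees, and $Z$ may be singular, reducible or non--reduced.

Let us fix the notation. Let $Y\subseteq\bP^N$ be a closed subscheme whose homogeneous coordinate ring $Q$ is Gorenstein: e.g., $Y$ may be $\bP^N$, a Grassmannian, or the Segre embedding of a product of projective lines. Let $f=(f_1,\dots,f_r)$ be a regular sequence of forms in $Q$, of degrees $d_1,\dots,d_r$, which defines a smooth variety $X$ of dimension $2k\ge4$. Let $Z\subseteq X$ be a subscheme of dimension $k$, let $I\subseteq Q$ be its saturated ideal, and set $A:=Q/I$. We say that $Z$ is {\sl licci in $Y$} if $I$ is in the linkage class of a complete intersection (see Definition \ref{dLicci}). The links are performed in $Y$, and they need not be contained in $X$.

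We can now state the first main result. The symbol $\ctr$ denotes cup product followed by contraction.

\medbreak
\noindent
{\bf Theorem A.}
{\it Let $Z\subseteq X\subseteq Y$ be as above, and assume that $Z$ is licci in $Y$. Then:
\begin{enumerate}
\item for each $t\in\bZ$ the natural map $H^1\big(X,\cT_X(t)\big)\to H^1\big(Z,\cN_{Z\vert X}(t)\big)$ is surjective, and its kernel consists exactly of the classes $\xi$ with $\xi\ctr[Z]=0$; in particular, if $Z$ is a local complete intersection, then it is semiregular;
\item for each Hodge deformation $(\cX\to T,\alpha)$ of $(X,[Z])$, the relative Hilbert scheme $\Hilb(\cX/T)$ is smooth over $T$ at the point $Z$;
\item for each such deformation every $\alpha_t$ is the class of an effective algebraic cycle, hence the variational Hodge conjecture holds for $Z$.
\end{enumerate}}
\medbreak

Notice that the fibres of $\cX\to T$ are not required to lie in $Y$, or in a deformation of $Y$.

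Section \ref{sLicci} collects what we need about linkage, and Theorem A is proved in Sections \ref{sExt}, \ref{sSemi} and \ref{sProof}. The conormal sequence of $X$ in $Y$ gives $r$ classes in $H^1_*\big(Z,\cN_{Z\vert X}\big)$. We show that their products generate $H^{m}_*\big(Z,\sExt^{m}_X(\cO_Z,\cO_Z)\big)$ for $m\le k-1$, and we deduce semiregularity from the case $m=k-1$ by Serre duality. Ideas of this kind appear, for hypersurfaces, in the work of Ellingsrud and Peskine on line bundles and in that of Mohan Kumar, Rao and Ravindra on bundles of rank $2$ (see \cite{E--P}, \cite{MK--R--R}).

In Section \ref{sLocus} we let $X$ move inside $Y$. Let $U\subseteq\bigoplus_iQ_{d_i}$ be the open set of $r$--tuples defining a smooth variety of dimension $2k$. The {\sl Hodge locus} $U_Z$ is the germ at $f$ of the analytic subspace of $U$ on which the parallel transport of $[Z]$ has type $(k,k)$. Hodge loci can be singular or non--reduced. The second main result describes $U_Z$ in terms of the graded module
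$$
M:=\coker\Big(\Hom_Q(I,A)\longrightarrow\bigoplus_{i=1}^rA(d_i)\Big),\qquad\varphi\longmapsto\big(\varphi(f_1),\dots,\varphi(f_r)\big).
$$

\medbreak
\noindent
{\bf Theorem B.}
{\it Under the hypotheses of Theorem A:
\begin{enumerate}
\item $U_Z$ is smooth, and it parameterizes the complete intersections near $X$ which contain a small deformation of $Z$;
\item the tangent space of $U_Z$ at $f$ is the kernel of the natural surjection $\bigoplus_iQ_{d_i}\to M_0$, hence $U_Z$ has codimension $\dim M_0$;
\item $[Z]$ is a rational multiple of the $k$--th power of the hyperplane class if and only if $A$ has finite projective dimension over $Q/(f_1,\dots,f_r)$.
\end{enumerate}}
\medbreak

Both theorems concern the class of a single subscheme. We prove nothing about arbitrary linear combinations of such classes.

All schemes are defined over $\bC$, and $H^i_*$ denotes the direct sum of the groups $H^i$ over all twists. Our general references are \cite{B--H} for commutative algebra, \cite{Se} for deformation theory and \cite{Vo} for Hodge loci.

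\section{Some facts on licci ideals}
\label{sLicci}
Let $P$ be a Gorenstein local ring. Two proper ideals $J,J'\subseteq P$ are {\sl linked} by an ideal $K\subseteq J\cap J'$ generated by a regular sequence if $J'=K:J$ and $J=K:J'$.

\begin{definition}
\label{dLicci}
An ideal $J\subseteq P$ is {\sl licci} if there are ideals $J=J_0,J_1,\dots,J_n$ such that $J_{j-1}$ and $J_{j}$ are linked by some $K_j$ for $j=1,\dots,n$, and $J_n$ is generated by a regular sequence.

A subscheme $Z\subseteq Y$ with saturated ideal $I$ is {\sl licci in $Y$} if $I_\fm\subseteq Q_\fm$ is licci, where $\fm$ is the irrelevant ideal of $Q$.
\end{definition}

In particular, a subscheme which is joined to a complete intersection by a chain of homogeneous links is licci. In $\bP^N$ this class contains the arithmetically Cohen--Macaulay subschemes of codimension $2$ and the arithmetically Gorenstein subschemes of codimension $3$ of any linear subspace (see \cite{P--S}, \cite{Wa}; see \cite{H--U} for the general theory).

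By \cite{P--S}, all the ideals $J_j$ in Definition \ref{dLicci} are perfect of the same height $c$. Suppose that $J$ and $J'$ are linked by $K$, and set $D:=P/J$, $D':=P/J'$, $B:=P/K$. Then $J'/K=\Hom_B(D,B)$ is the canonical module $\omega_D$, so that we have the exact sequence
\begin{equation}
\label{seqLink}
0\longrightarrow\omega_D\longrightarrow B\longrightarrow D'\longrightarrow0.
\end{equation}

We need two properties of licci ideals, Proposition \ref{pCM} and Lemma \ref{lLift}. They go back to Buchweitz and Ulrich (see \cite{Bu}, \cite{B--U}). Since these sources are not easily available, we include proofs.

If $\dim P=c$ and $D=P/J$ has finite length, we set
$$
e_i(J):=\ell\big(\Tor_i^P(D,\omega_D)\big)-\binom ci\ell(D).
$$
This number is zero if $J=P$ or if $J$ is generated by a regular sequence.

\begin{lemma}
\label{lLength}
Let $\dim P=c$, and let $K$ be either $P$ or an ideal generated by a regular sequence of length $c$. If $J'=K:J$ and $J=K:J'$, the unit ideal being allowed, then $e_i(J)=e_i(J')$ for each $i$.
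\end{lemma}
\begin{proof}
If $K=P$, then $J=J'=P$. Otherwise the Koszul complex gives an isomorphism $\Tor_i^P(L,B)\cong L^{\oplus\binom ci}$, natural in the $B$--module $L$. Hence $\Tor_i^P(B,B)$ surjects onto both $\Tor_i^P(D,B)$ and $\Tor_i^P(B,D')$. It follows that these two modules have the same image $G_i$ in $\Tor_i^P(D,D')$.

Tensoring Sequence \eqref{seqLink} with $D$ we obtain the exact sequence
$$
0\longrightarrow\Tor_{i+1}^P(D,D')/G_{i+1}\longrightarrow\Tor_i^P(D,\omega_D)\longrightarrow D^{\oplus\binom ci}\longrightarrow G_i\longrightarrow0.
$$
Thus $e_i(J)=\ell\big(\Tor_{i+1}^P(D,D')\big)-\ell(G_{i+1})-\ell(G_i)$, and this expression is symmetric in $J$ and $J'$.
\end{proof}

\begin{proposition}
\label{pCM}
Let $P$ be a Gorenstein local $\bC$--algebra with residue field $\bC$, and let $J\subseteq P$ be licci of height $c$. Set $D:=P/J$. Then $\Ext^m_P(D,D)$ is a maximal Cohen--Macaulay $D$--module for $0\le m\le c$.
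\end{proposition}
\begin{proof}
Let $F$ be the minimal free resolution of $D$. Its dual resolves $\omega_D$, hence $\Ext^m_P(D,D)\cong\Tor_{c-m}^P(D,\omega_D)$. Thus we have to study the homology modules $T_i$ of the complex $C:=F\otimes\omega_D$.

Fix a chain of links as in Definition \ref{dLicci}. We can assume $n\ge1$, since the statement is clear for complete intersections. Let $x=(x_1,\dots,x_q)$ be a system of parameters of $P/(K_1\cap\dots\cap K_n)$. It is a regular sequence on $P$, on each $P/K_j$ and on each $P/J_j$. We denote reduction modulo $x$ by a bar.

The reductions still form a chain of links. Indeed, Sequence \eqref{seqLink} remains exact modulo $x$, and $\omega_D/x\omega_D\cong\omega_{\overline D}$. Thus both sides of the inclusion $\overline{J'}/\overline K\subseteq(\overline K:\overline J)/\overline K$ have length $\ell(\overline D)$, and they coincide. The same argument applies to every link, in both directions. Lemma \ref{lLength} then gives $e_i(\overline J)=0$. Since $\overline F$ resolves $\overline D$ over $\overline P$, this means that
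$$
\ell\big(H_i(\overline C)\big)=\binom ci\ell(\overline D).
$$

Now let $\fp$ be a minimal prime of $J$. Localizing the chain at $\fp$ and using Lemma \ref{lLength} again, we find $\ell\big((T_i)_\fp\big)=\binom ci\ell(D_\fp)$. The associativity formula for multiplicities yields
$$
e(x;T_i)=\binom ci e(x;D)=\binom ci\ell(\overline D)=\ell\big(H_i(\overline C)\big).
$$

The completion of $C$ is a bounded complex of finite free modules over $\bC[[x_1,\dots,x_q]]$. Thus it is the sum of a contractible complex and of a minimal one. The $i$--th term of the latter has rank $\ell\big(H_i(\overline C)\big)$, and its $i$--th homology has rank $e(x;T_i)$. These numbers are equal, hence all the differentials of the minimal complex vanish. We conclude that the completion of $T_i$ is free over $\bC[[x_1,\dots,x_q]]$, so that $x$ is regular on $T_i$.
\end{proof}

In what follows $\Lambda$ and $\Lambda'$ are local Artinian $\bC$--algebras with residue field $\bC$. A {\sl small extension} is a surjection $\Lambda'\to\Lambda$ whose kernel has length $1$. If $P$ is a $\bC$--algebra, a {\sl deformation} of an ideal $J\subseteq P$ over $\Lambda$ is an ideal $J_\Lambda\subseteq P\otimes\Lambda$ whose quotient is $\Lambda$--flat and whose image in $P$ is $J$.

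\begin{lemma}
\label{lLift}
Let $P$ be a Gorenstein local $\bC$--algebra and let $J\subseteq P$ be licci. Then each deformation of $J$ lifts along each small extension.
\end{lemma}
\begin{proof}
If $J$ is generated by a regular sequence, then it suffices to lift the generators. By induction we can assume that $J$ is linked by $K$ to a licci ideal $J'$ for which the statement holds.

Let $J_\Lambda$ be a deformation of $J$. Lift the regular sequence generating $K$ to elements of $J_\Lambda$. They generate a deformation $K_\Lambda$ of $K$. Let $D_\Lambda$ and $B_\Lambda$ be the corresponding quotients, and set $J'_\Lambda:=K_\Lambda:J_\Lambda$.

A free $B_\Lambda$--resolution of $D_\Lambda$ reduces to a free $B$--resolution of $D$. Moreover $\Ext^i_B(D,B)=0$ for $i>0$, because $B$ is Gorenstein and $D$ is maximal Cohen--Macaulay over $B$. Dualizing the resolution, we deduce that $J'_\Lambda/K_\Lambda=\Hom_{B_\Lambda}(D_\Lambda,B_\Lambda)$ is $\Lambda$--flat and that its formation commutes with base change. Its inclusion in $B_\Lambda$ thus reduces to $J'/K\subseteq B$, whence $J'_\Lambda$ is a deformation of $J'$. For the same reason $K_\Lambda:J'_\Lambda$ is a deformation of $J$. It contains $J_\Lambda$, hence it equals $J_\Lambda$.

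Now lift $J'_\Lambda$ to $J'_{\Lambda'}$, and lift the generators of $K_\Lambda$ to elements of $J'_{\Lambda'}$, generating an ideal $K_{\Lambda'}$. By the above discussion $K_{\Lambda'}:J'_{\Lambda'}$ is a deformation of $J$ which lifts $J_\Lambda$.
\end{proof}

We now translate these facts into geometric terms.

\begin{proposition}
\label{pGlobal}
Let $Z\subseteq Y$ be licci of dimension $k\ge2$. Then:
\begin{enumerate}
\item $A$ is Cohen--Macaulay, and $H^j_*\big(Z,\sExt^m_Y(\cO_Z,\cO_Z)\big)=0$ for $1\le j\le k-1$ and all $m$;
\item the Hilbert scheme $\Hilb(Y)$ is smooth at $Z$;
\item if $V\subseteq Y$ is open and affine, then each deformation of $Z\cap V$ inside $V$ lifts along each small extension.
\end{enumerate}
\end{proposition}
\begin{proof}
The non--zero graded modules $\Ext^m_Q(A,A)$ have depth $k+1$ by Proposition \ref{pCM}. This gives the first assertion.

Recall that the obstruction to lifting a deformation of an ideal $J$ of a Noetherian $\bC$--algebra $P$ lies in $\Ext^1_P(J,P/J)$, and that it is compatible with flat extensions of $P$. For homogeneous deformations it has degree $0$, and its vanishing gives a homogeneous lifting.

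Since $H^1_*\big(Y,\cI_{Z\vert Y}\big)=0$, the saturated ideal of each infinitesimal deformation of $Z$ in $Y$ is a homogeneous deformation of $I$. The graded module $\Ext^1_Q(I,A)$ embeds in its localization at $\fm$, hence the second assertion follows from Lemma \ref{lLift}.

Let $y\in Z$ be a closed point and let $\fp\subseteq Q$ be its homogeneous prime. The ideal $I_\fp$ is licci: indeed, if the unit ideal occurs in the localized chain of links, then the ideal preceding its first occurrence is generated by a regular sequence. The extension $\cO_{Y,y}\to Q_\fp$ is faithfully flat. Thus Lemma \ref{lLift} shows that each obstruction on $V$ vanishes at all closed points, which proves the third assertion.
\end{proof}

\section{The Ext sheaves of the cycle}
\label{sExt}
From now on $Z\subseteq X\subseteq Y$ satisfy the hypotheses of Theorem A. The ring $Q/(f_1,\dots,f_r)$ is Gorenstein of dimension at least $5$, and $A$ is Cohen--Macaulay of dimension at least $3$. Hence $\omega_X$ is a twist of $\cO_X$, and
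\begin{equation}
\label{ACM}
H^2_*\big(X,\cO_X\big)=0,\qquad H^0_*\big(Z,\cO_Z\big)=A,\qquad H^1_*\big(Z,\cO_Z\big)=0.
\end{equation}

Let $\cK:=R\sHom_X(\cO_Z,\cO_Z)$ and let $\cE^m$ be its cohomology sheaves. Since $Z$ is Cohen--Macaulay of codimension $k$ in the smooth variety $X$, they vanish unless $0\le m\le k$. Moreover
$$
\cE^0=\cO_Z,\qquad\cE^1=\cN_{Z\vert X}:=\sHom(\cI_{Z\vert X},\cO_Z),\qquad\cE^k=\sExt^k_X(\cO_Z,\cO_X).
$$
In particular $\cE^k$ is a Cohen--Macaulay sheaf of codimension $k$. The sum of the $\cE^m$ is a sheaf of algebras under the Yoneda product. We denote by $\rho\colon\cT_X\to\cN_{Z\vert X}$ the natural map.

For $0\le i\le r$ let $X_i\subseteq Y$ be defined by $f_1,\dots,f_i$, so that $X_0=Y$ and $X_r=X$. Since $X$ is smooth and is cut out in $X_i$ by a regular sequence, each $X_i$ is smooth along $X$. The exact sequence
\begin{equation}
\label{seqNormal}
0\longrightarrow\cT_X\longrightarrow\cT_Y\vert_X\longrightarrow\bigoplus_{i=1}^r\cO_X(d_i)\longrightarrow0
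\end{equation}
defines classes $\nu_i\in H^1\big(X,\cT_X(-d_i)\big)$. Explicitly, on the members of an affine cover of $X$ we can choose sections $v_{i\beta}$ of $\cT_Y\vert_X(-d_i)$ with $v_{i\beta}(f_l)=\delta_{il}$. Then $\nu_i$ is represented by the cocycle $v_{i\beta}-v_{i\gamma}$. We set
$$
\epsilon_i:=\rho(\nu_i)\in H^1\big(Z,\cE^1(-d_i)\big).
$$

\begin{proposition}
\label{pGenerate}
For $0\le m\le k-1$ the $Q$--module $H^m_*\big(Z,\cE^m\big)$ is generated by the products $\epsilon_{i_1}\cdots\epsilon_{i_m}$.
\end{proposition}
\begin{proof}
Set $\cE_i^m:=\sExt^m_{X_i}(\cO_Z,\cO_Z)$. Restriction of scalars gives morphisms of sheaves of algebras $p\colon\cE_i^\bullet\to\cE_{i-1}^\bullet$.

These morphisms are injective. Indeed, at a closed point $y\in Z$ the surjection $\widehat\cO_{X_{i-1},y}\to\widehat\cO_{X_i,y}$ has a section, because both rings are power series rings. Restriction of scalars along this section is a left inverse of $p$ on the completed stalks.

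Let $j\colon X_i\to X_{i-1}$ be the inclusion. We apply $R\sHom_{X_i}(-,\cO_Z)$ to the triangle
$$
\cO_Z(-d_i)[1]\longrightarrow Lj^*j_*\cO_Z\longrightarrow\cO_Z.
$$
Since $p$ is injective, we obtain the exact sequences
\begin{equation}
\label{seqRings}
0\longrightarrow\cE_i^m\stackrel{p}{\longrightarrow}\cE_{i-1}^m\stackrel{\partial}{\longrightarrow}\cE_i^{m-1}(d_i)\longrightarrow0.
\end{equation}
The map $\partial$ is induced by a morphism in the first argument of $R\sHom$. Hence $\partial\big(p(a)\varphi\big)=\pm a\,\partial(\varphi)$ for local sections $a$ of $\cE_i^\bullet$ and $\varphi$ of $\cE^\bullet_{i-1}$.

Let $\eta_i\in H^1\big(Z,\cE_i^1(-d_i)\big)$ be the class of Sequence \eqref{seqRings} for $m=1$. If $\varphi_\beta$ are local sections of $\cE^1_{i-1}(-d_i)$ with $\partial(\varphi_\beta)=1$, then the maps $a\mapsto\pm p(a)\varphi_\beta$ split Sequence \eqref{seqRings} locally for every $m$. Thus its connecting morphisms are, up to sign, the products with $\eta_i$.

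For $m=1$ both $\partial$ and the evaluation $\varphi\mapsto\varphi(f_i)$ are surjections $\cN_{Z\vert X_{i-1}}\to\cO_Z(d_i)$ with kernel $\cN_{Z\vert X_i}$. Since $H^0\big(Z,\cO_Z\big)=\bC$, they differ by a non--zero constant. Therefore we can take as $\varphi_\beta$ a fixed multiple of the normal field induced by $v_{i\beta}$. It follows that $\eta_i$ is a multiple of the image of $\epsilon_i$.

We now prove by induction on $i+m$ that $H^m_*\big(Z,\cE_i^m\big)$ is generated by the images of the products $\epsilon_{i_1}\cdots\epsilon_{i_m}$. If $m=0$, this follows from \eqref{ACM}. If $i=0$ and $1\le m\le k-1$, the module vanishes by Proposition \ref{pGlobal}. In the remaining cases Sequence \eqref{seqRings} gives the exact sequence
$$
H^{m-1}_*\big(Z,\cE_i^{m-1}\big)\stackrel{\eta_i}{\longrightarrow}H^m_*\big(Z,\cE_i^m\big)\stackrel{p}{\longrightarrow}H^m_*\big(Z,\cE_{i-1}^m\big).
$$
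Take an element of the middle term. By the inductive hypothesis for the last term, after subtracting a combination of products we can assume that it lies in the kernel of $p$. The inductive hypothesis for the first term then completes the proof, the statement being the case $i=r$.
\end{proof}

\section{The semiregularity map}
\label{sSemi}
In this section we prove that the semiregularity map is injective on the part of $\Ext^2_X\big(\cO_Z,\cO_Z\big)$ which will contain the obstructions.

We denote by $\cK_{\le m}$ the canonical truncations of $\cK$. A class $v\in H^n\big(X,\cK_{\le m}(t)\big)$ has an image $\overline v\in H^{n-m}\big(Z,\cE^m(t)\big)$, which we call its {\sl symbol}. The symbol vanishes if and only if $v$ comes from $\cK_{\le m-1}$. Composition induces morphisms $\cK_{\le a}\otimes^L\cK_{\le b}\to\cK_{\le a+b}$, and the symbol of a product is, up to sign, the product of the symbols.

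The space $H^2\big(X,\cK_{\le1}(t)\big)$ is the subspace of $\Ext^2_X\big(\cO_Z,\cO_Z(t)\big)$ consisting of the classes which vanish locally on $X$. Let $s\colon\cO_X\to\cO_Z$ be the quotient map, and define
$$
\Phi(t):=\big\{\ u\in H^2\big(X,\cK_{\le1}(t)\big)\ \big\vert\ u\circ s=0\text{ in }H^2\big(Z,\cO_Z(t)\big)\ \big\}.
$$

\begin{lemma}
\label{lSymbol}
The symbol map $\Phi(t)\to H^1\big(Z,\cN_{Z\vert X}(t)\big)$ is injective.
\end{lemma}
\begin{proof}
If $\overline u=0$, then $u$ is the image of some $w\in H^2\big(Z,\cO_Z(t)\big)$ under $\cO_Z=\cK_{\le0}\to\cK$. The composition of this morphism with the map $\cK\to R\sHom_X(\cO_X,\cO_Z)=\cO_Z$ induced by $s$ is the identity. Thus $w=u\circ s=0$.
\end{proof}

Let $\at\in\Ext^1_X\big(\cO_Z,\cO_Z\otimes\Omega^1_X\big)$ be the Atiyah class of $\cO_Z$. We refer to Sections 3 and 4 of \cite{B--F} for its formal properties and for those of the trace. For $\xi\in H^1\big(X,\cT_X(t)\big)$ we set
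$$
\ob(\xi):=\xi\ctr\at\in\Ext^2_X\big(\cO_Z,\cO_Z(t)\big).
$$

The class $\at$ can be viewed as a morphism $\cT_X[-1]\to\cK$. Such a morphism factors through $\cK_{\le1}$, and the induced map $\cT_X\to\cE^1$ is $\pm\rho$. The Atiyah class is functorial and it vanishes for $\cO_X$, hence $\ob(\xi)\circ s=0$. We conclude that
\begin{equation}
\label{obSymbol}
\ob(\xi)\in\Phi(t),\qquad\overline{\ob(\xi)}=\pm\rho(\xi).
\end{equation}

Let $\chi_i:=\ob(\nu_i)$. These classes commute with each other. Indeed, the Atiyah class of a twist of $\cO_Z$ differs from $\at$ by a multiple of the hyperplane class $h\in H^1\big(X,\Omega_X^1\big)$, and $\nu_i\ctr h=0$ by \eqref{ACM}. Thus it suffices to apply the functoriality of the Atiyah class to the morphism $\chi_l\colon\cO_Z\to\cO_Z(-d_l)[2]$ and to contract with $\nu_i$.

\begin{lemma}
\label{lPairing}
Let $u\in\Phi(t)$ be non--zero. Then there are indices $i_1,\dots,i_{k-1}$ such that $\tr\big(u\chi_{i_1}\cdots\chi_{i_{k-1}}\big)\ne0$ in $H^{2k}_*\big(X,\cO_X\big)$.
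\end{lemma}
\begin{proof}
The pairing $(a,b)\mapsto\tr(ab)$ identifies the perfect complex $\cK$ with its derived dual. Dualizing the triangle $\cK_{\le k-1}\to\cK\to\cE^k[-k]$ we thus obtain a triangle
$$
\cG\longrightarrow\cK\longrightarrow(\cK_{\le k-1})^\vee.
$$
Since $\cE^k$ is Cohen--Macaulay of codimension $k$, the complex $\cG$ is the sheaf $\sExt^k_X(\cE^k,\cO_X)$ placed in degree $0$. In particular $\cG\to\cK$ factors through $\cK_{\le0}$.

By Lemma \ref{lSymbol} the class $u$ does not come from $\cK_{\le0}$, so that its image in $H^2\big(X,(\cK_{\le k-1})^\vee(t)\big)$ is non--zero. Serre duality then gives a class
$$
v\in H^{2k-2}\big(X,\cK_{\le k-1}\otimes\omega_X(-t)\big)
$$
such that $\tr(uv)\ne0$.

Recall that $\omega_X$ is a twist of $\cO_X$. Hence $\overline v\in H^{k-1}_*\big(Z,\cE^{k-1}\big)$. By Proposition \ref{pGenerate} and \eqref{obSymbol} there is a combination $w$ of the products $\chi_{i_1}\cdots\chi_{i_{k-1}}$, with homogeneous coefficients in $Q$, which lies in the same group as $v$ and has the same symbol. Then $v-w$ comes from $\cK_{\le k-2}$, whence $u(v-w)$ comes from $H^{2k}\big(X,\cK_{\le k-1}\otimes\omega_X\big)$.

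This last group vanishes, because the cohomology sheaves of $\cK_{\le k-1}$ lie in degrees at most $k-1$ and are supported on $Z$, which has dimension $k$. It follows that $\tr(uw)=\tr(uv)\ne0$. The trace is $Q$--linear, hence one of the products occurring in $w$ has the required property.
\end{proof}

Up to a non--zero constant, the semiregularity map of \cite{B--F} is the case $t=0$ of
$$
\sigma\colon\Ext^2_X\big(\cO_Z,\cO_Z(t)\big)\longrightarrow H^{k+1}\big(X,\Omega_X^{k-1}(t)\big),\qquad\sigma(u):=\tr\big(u\cdot\at^{k-1}\big).
$$
Contraction with a class $\xi\in H^1_*\big(X,\cT_X\big)$ is a derivation of total degree $0$ of the algebra
$$
\bigoplus_{a,b,t}\Ext^a_X\big(\cO_Z,\cO_Z\otimes\Omega^b_X(t)\big),
$$
graded by $a+b$. It commutes with the trace, and it kills the summands with $b=0$. Since the $\chi_i$ commute, we obtain
\begin{equation}
\label{contraction}
\nu_{i_1}\ctr\cdots\ctr\nu_{i_{k-1}}\ctr\sigma(u)=(k-1)!\,\tr\big(u\chi_{i_1}\cdots\chi_{i_{k-1}}\big).
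\end{equation}
Similarly, the cyclic invariance of the trace gives
\begin{equation}
\label{class}
\xi\ctr\tr\big(\at^k\big)=k\,\sigma\big(\ob(\xi)\big).
\end{equation}
Here $\tr\big(\at^k\big)$ is a non--zero multiple of $\mathrm{ch}_k(\cO_Z)=[Z]\in H^k\big(X,\Omega^k_X\big)$.

Lemma \ref{lPairing} and Equality \eqref{contraction} prove the following result.

\begin{proposition}
\label{pInjective}
For each $t\in\bZ$ the map $\sigma$ is injective on $\Phi(t)$.
\end{proposition}

\section{The proof of Theorem A}
\label{sProof}
We start with the first assertion. Since $k\ge2$, Proposition \ref{pGenerate} applies with $m=1$. It shows that
$$
\rho\colon H^1_*\big(X,\cT_X\big)\longrightarrow H^1_*\big(Z,\cN_{Z\vert X}\big)
$$
is surjective. By Equality \eqref{class} and Proposition \ref{pInjective}, we have $\xi\ctr[Z]=0$ if and only if $\ob(\xi)=0$. By \eqref{obSymbol} and Lemma \ref{lSymbol}, this happens if and only if $\rho(\xi)=0$.

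If $Z$ is a local complete intersection, then Bloch's map sends $\rho(\xi)$ to $\xi\ctr[Z]$ (see \cite{Bl}, Section 6). Thus it is injective, and assertion (1) is proved.

In order to deal with higher order deformations we recall the following facts. Let $\Lambda'\to\Lambda$ be a small extension, let $X_{\Lambda'}$ be a smooth projective $\Lambda'$--scheme with closed fibre $X$, and let $X_\Lambda$ be its restriction to $\Lambda$. Let $\mathcal F_\Lambda$ be a $\Lambda$--flat coherent sheaf on $X_\Lambda$ with restriction $\mathcal F$ to $X$. There is a class $o(\mathcal F_\Lambda)\in\Ext^2_X(\mathcal F,\mathcal F)$ which vanishes if and only if $\mathcal F_\Lambda$ lifts to a $\Lambda'$--flat sheaf on $X_{\Lambda'}$. This class is functorial in $\mathcal F_\Lambda$ and compatible with restriction to open subsets. The next statement is a particular case of the main result of \cite{Pr} (see also \cite{B--F}, Section 5).

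\begin{theorem}
\label{tPridham}
If the horizontal extension of $\mathrm{ch}_k(\mathcal F)$ to $H^{2k}_{dR}(X_{\Lambda'}/\Lambda')$ lies in the $k$--th step of the Hodge filtration, then
$$
\tr\big(o(\mathcal F_\Lambda)\cdot\at(\mathcal F)^{k-1}\big)=0\quad\text{in }H^{k+1}\big(X,\Omega_X^{k-1}\big).
$$
\end{theorem}

\begin{lemma}
\label{lObstruction}
If $Z_\Lambda\subseteq X_\Lambda$ is a flat deformation of $Z$, then $o(\cO_{Z_\Lambda})\in\Phi(0)$.
\end{lemma}
\begin{proof}
The sheaf $\cO_{X_\Lambda}$ lifts. Applying functoriality to $\cO_{X_\Lambda}\to\cO_{Z_\Lambda}$ we deduce that $o(\cO_{Z_\Lambda})\circ s=0$. It remains to check that $Z_\Lambda$ lifts locally on $X$.

Let $V\subseteq Y$ be a smooth affine open subset; such subsets cover $X$. Let $G_\Lambda$ be the ring of $Z_\Lambda$ over the open set $Z\cap V$. Since $V$ is smooth, the embedding of $Z\cap V$ in $V$ extends to an embedding of $\Spec G_\Lambda$ in $V\times\Spec\Lambda$. By Proposition \ref{pGlobal}, the algebra $G_\Lambda$ then lifts to a flat $\Lambda'$--algebra $G_{\Lambda'}$.

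The open subscheme of $X_{\Lambda'}$ supported on $X\cap V$ is smooth over $\Lambda'$. Thus the embedding of $\Spec G_\Lambda$ in it extends to $\Spec G_{\Lambda'}$. The extension is a closed embedding by Nakayama's lemma, and it gives the required local lifting.
\end{proof}

Now let $(\cX\to T,\alpha)$ be a Hodge deformation of $(X,[Z])$. Take a small extension $\Lambda'\to\Lambda$, a morphism $\Spec\Lambda'\to T$ centred at $0$, and a flat deformation $Z_\Lambda$ of $Z$ in the pull--back of $\cX$ to $\Lambda$.

Since $T$ is reduced, $\alpha$ is a horizontal section of the $k$--th Hodge subbundle. Hence Theorem \ref{tPridham} gives $\sigma\big(o(\cO_{Z_\Lambda})\big)=0$. By Lemma \ref{lObstruction} and Proposition \ref{pInjective} the obstruction itself vanishes, so that $\cO_{Z_\Lambda}$ lifts to a $\Lambda'$--flat sheaf. The section $1$ lifts too, because $H^1\big(Z,\cO_Z\big)=0$, and the lifted section generates the sheaf. Thus $Z_\Lambda$ lifts to a flat subscheme over $\Lambda'$. The infinitesimal criterion of smoothness now yields assertion (2).

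Finally, let $H$ be the irreducible component of $\Hilb(\cX/T)$ through $Z$. The morphism $H\to T$ is proper, and it is dominant by assertion (2). Hence it is surjective. The classes of the subschemes parameterized by $H$ form a section of the pull--back of the local system $R^{2k}\pi_*\bQ$. This section agrees with the pull--back of $\alpha$ at the point $Z$, thus it agrees with it everywhere. Therefore each $\alpha_t$ is the class of a subscheme of $\cX_t$, and the proof of Theorem A is complete.

\section{The Hodge locus}
\label{sLocus}
In this section we prove Theorem B and we give some examples.

\subsection{The tangent space}
The local sections $v_{i\beta}$ of Section \ref{sExt} show that the sequence
$$
0\longrightarrow\cN_{Z\vert X}\longrightarrow\cN_{Z\vert Y}\longrightarrow\bigoplus_{i=1}^r\cO_Z(d_i)\longrightarrow0
$$
is exact, and that its connecting morphism sends $(g_1,\dots,g_r)$ to $\pm\sum_ig_i\epsilon_i$. Since $A$ has depth at least $2$, we have $H^0_*\big(Z,\cN_{Z\vert Y}\big)=\Hom_Q(I,A)$. Hence Proposition \ref{pGenerate} gives an isomorphism
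\begin{equation}
\label{isoM}
M\cong H^1_*\big(Z,\cN_{Z\vert X}\big),\qquad(g_1,\dots,g_r)\longmapsto\sum_ig_i\epsilon_i.
\end{equation}

By Sequence \eqref{seqNormal}, the Kodaira--Spencer class of a tangent vector $g\in\bigoplus_iQ_{d_i}$ to $U$ at $f$ is $\kappa(g)=\pm\sum_ig_i\nu_i$. The Zariski tangent space of $U_Z$ consists of the vectors $g$ such that $\kappa(g)\ctr[Z]=0$ (see \cite{Vo}, Section 5.3). By Theorem A this condition is equivalent to $\sum_ig_i\epsilon_i=0$. Thus assertion (2) of Theorem B follows from Isomorphism \eqref{isoM}.

\subsection{Smoothness}
The scheme $\Hilb(Y)$ is smooth at $Z$ by Proposition \ref{pGlobal}. Since $H^1_*\big(Y,\cI_{Z\vert Y}\big)=0$, the spaces $\bigoplus_iH^0\big(Y,\cI_{Z'\vert Y}(d_i)\big)$ form a vector bundle over a neighbourhood of $Z$, compatibly with base change. Let $W$ be the germ of its total space at $(Z,f)$. It is smooth.

The projection $W\to U$ takes its values in the support of $U_Z$, because the class of $Z'$ is the parallel transport of $[Z]$. As $W$ is reduced, the projection factors through the analytic space $U_Z$.

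Let $g$ be tangent to $U_Z$. We have just proved that there is $\varphi\in\Hom_Q(I,A)_0$ such that $\varphi(f_i)$ is the class of $g_i$ for each $i$. The first order deformation of $Z$ defined by $\varphi$ is then contained in all the hypersurfaces $f_i+\varepsilon g_i=0$. Thus the differential of $W\to U_Z$ is surjective.

Choose a submanifold of $W$ on whose tangent space this differential is bijective. Its image is a manifold contained in $U_Z$, whose dimension is the embedding dimension of $U_Z$. Hence it coincides with $U_Z$. We conclude that $U_Z$ is smooth and that $W\to U_Z$ is a submersion, which is assertion (1).

\subsection{Multiples of the hyperplane class}
If $A$ has finite projective dimension over $Q/(f_1,\dots,f_r)$, then $\cO_Z$ has a finite resolution by sums of twists of $\cO_X$. Thus $[Z]=\mathrm{ch}_k(\cO_Z)$ is a rational multiple of $h^k$.

Conversely, let $[Z]$ be a multiple of $h^k$. Since $\nu_i\ctr h=0$ by \eqref{ACM}, we have $\nu_i\ctr[Z]=0$. Theorem A with $t=-d_i$ gives $\epsilon_i=0$, whence $M=0$. It follows that there are $\varphi_1,\dots,\varphi_r\in\Hom_Q(I,A)$ with $\varphi_i(f_l)=\delta_{il}$.

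We now use an argument of Vasconcelos (see \cite{Va}). The ideal $I$ has finite projective dimension over $Q$, and $f_1$ is regular on both $Q$ and $I$. Hence $I/f_1I$ has finite projective dimension over $Q/(f_1)$. The exact sequence
$$
0\longrightarrow A(-d_1)\stackrel{f_1}{\longrightarrow}I/f_1I\longrightarrow I/(f_1)\longrightarrow0
$$
is split by $\varphi_1$, so that $I/(f_1)$ has finite projective dimension over $Q/(f_1)$ as well. The maps $\varphi_2,\dots,\varphi_r$ factor through $I/(f_1)$, thus we can repeat the argument with $f_2,\dots,f_r$. This proves assertion (3) and completes the proof of Theorem B.

\subsection{Examples}
If $I$ is generated by a regular sequence $x_1,\dots,x_c$ and $f_i=\sum_jy_{ij}x_j$, then $M$ is the cokernel of the matrix $(y_{ij})$ over $A$. The first two examples are of this kind.

\begin{example}
Let $X\subseteq\bP^7$ be a smooth intersection of three quadrics and let $Z\subseteq X$ be a plane. Then $M_0$ is the cokernel of a linear map $\bC^{15}\to\bC^{18}$. By Theorem A it embeds in $H^3\big(X,\Omega^1_X\big)$, which has dimension $3$. Thus $U_Z$ is smooth of codimension exactly $3$ for every such pair.
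\end{example}

\begin{example}
Let $Y\subseteq\bP^8$ be a smooth hyperplane section of the Grassmannian of lines in $\bP^4$. Take general linear forms $x_j,y_j$ and let $X\subseteq Y$ be defined by $x_1y_1+x_2y_2+x_3y_3$. The fourfold $X$ contains the quintic del Pezzo surface $Z$ defined by $x_1,x_2,x_3$. Here $M$ is the Artinian reduction $Q/(x,y)$ shifted by $2$. The Hilbert function of this reduction is $(1,3,1)$, hence $U_Z$ is a smooth divisor.
\end{example}

\begin{example}
Every smooth variety $Z\subseteq\bP^{2k+r}$ of dimension $k$ lies on a smooth complete intersection of $r$ hypersurfaces of large degrees (see \cite{A--K}). Let $Z$ be a Bordiga surface, the Segre threefold $\bP^1\times\bP^2$, or the Grassmannian of lines in $\bP^4$, embedded in a linear subspace of $\bP^{2k+r}$. These varieties are licci and are not complete intersections. Theorems A and B apply to every smooth complete intersection of dimension $2k$ which contains them, whatever its codimension and multidegree.
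\end{example}

\end{document}
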